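\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\renewcommand{\theenumi}{\roman{enumi}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notations}[theorem]{Notations and Remarks}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CP}{\mathbb{CP}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dvol}{dvol}
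\DeclareMathOperator{\Id}{Id}
\numberwithin{equation}{section}

\title[Isospectral metrics for arbitrary weights]{Isospectral metrics on weighted projective spaces with arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every weighted projective space of complex dimension $n\ge2$ carries $2^{n-1}$ Laplace isospectral, pairwise nonisometric Riemannian metrics. There is no condition on the weights; in particular, $\CP^2$ and all weighted projective planes are included. For $n\ge3$ we find isospectral pairs arbitrarily close to the standard metric. Continuous isospectral families exist as soon as two weights coincide, provided that $n\ge5$, or that $n=4$ and the other three weights have no common factor.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A Riemannian orbifold is modelled locally on quotients of Riemannian manifolds by finite groups of isometries. It is called good if it is globally the quotient of a manifold by a discrete group, and bad otherwise. The Laplacian of a compact Riemannian orbifold has discrete spectrum (\cite{chiang,dggw}), and two such orbifolds are called isospectral if their eigenvalues agree, counted with multiplicities. Constructions which compare two quotients of one manifold produce only good orbifolds, so the bad ones require other methods.

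The basic examples of bad orbifolds are the weighted projective spaces. For positive integers $w=(w_0,\dots,w_n)$ with greatest common divisor one, let $\O(w)$ be the quotient of $S^{2n+1}\subset\C^{n+1}$ by the circle action
\begin{equation}\label{eq:action}
\sigma\cdot(z_0,\dots,z_n)=(\sigma^{w_0}z_0,\dots,\sigma^{w_n}z_n).
\end{equation}
If all weights are one, this is $\CP^n$. In all other cases it is a bad orbifold. Whether the weights can be recovered from spectra of natural metrics was studied in \cite{adfg} and \cite{guw}. In the opposite direction, R\"uckriemen \cite{rueckriemen} constructed continuous families of isospectral metrics on $\CP^n$ for $n\ge4$ (see also \cite{engel}). Weilandt \cite[Theorem 4.15]{weilandt} then obtained such families on $\O(p,\dots,p,q,q)$ for $n\ge4$ and coprime $p,q$. These were the first isospectral bad orbifolds which are not products. Both constructions use Schueth's form \cite{schueth-spheres} of Gordon's torus method \cite{gordon94,gordon01} together with an action of $SU(n-1)$, and this is why $n-1\ge3$ of the weights have to be equal. For $n=2$, Lauret \cite{lauret} found isospectral quotients of $\CP^2$ by finite cyclic groups; these are good orbifolds. We know of no published nontrivial isospectral metrics on a weighted projective plane, or on a weighted projective space with pairwise distinct weights.

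Our main result, Theorem \ref{thm:main}, removes the condition on the weights and lowers the bound on $n$ from four to two. It also gives continuous families for a much larger set of weights.

\begin{theorem*}
Let $w=(w_0,\dots,w_n)$ be positive integers with greatest common divisor one.
\begin{enumerate}
\item If $n\ge2$, then $\O(w)$ carries $2^{n-1}$ isospectral, pairwise nonisometric metrics.
\item If $n\ge3$, then every $C^\infty$-neighbourhood of the standard metric on $\O(w)$ contains two isospectral, nonisometric metrics.
\item If $n\ge4$, two of the weights are equal, and the other $n-1$ weights have greatest common divisor one, then every $C^\infty$-neighbourhood of the standard metric contains a continuous family of isospectral, pairwise nonisometric metrics.
\item If $n\ge5$ and two of the weights are equal, then $\O(w)$ carries a continuous family of isospectral, pairwise nonisometric metrics.
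\end{enumerate}
The metrics in {\rm(ii)} and {\rm(iii)} can be chosen to have positive sectional curvature.
\end{theorem*}

The divisibility condition in (iii) holds whenever three weights are equal. So (iii) contains the theorems of R\"uckriemen and Weilandt, and it also applies to weights such as $(1,1,2,3,5)$. Our theorem says nothing about $n=1$. Nor do we obtain continuous families for $n\le3$, for pairwise distinct weights, or for those weights with $n=4$ which are not covered by (iii). We have not been able to decide whether they exist.

Parts (ii)--(iv) are new applications of the torus method. Part (i) uses metrics which are not invariant under the torus. Their Laplacians couple neighbouring weight spaces, and the coupling coefficients of two of our metrics differ only by phases. These phases are removed by a diagonal unitary operator, in the familiar way in which one makes the off-diagonal entries of a Jacobi matrix positive. All metrics are told apart by integrals of the scalar curvature or of its gradient. The use of scalar curvature for this purpose goes back to \cite{ggsww} and \cite{schueth-local}.

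Section \ref{sec:prelim} fixes notation for torus actions on orbifolds and recalls the variational description of the spectrum. Section \ref{sec:method} contains two isospectrality criteria and the curvature formulas needed for nonisometry. In Section \ref{sec:examples} we construct the metrics on $\O(w)$, prove the main theorem, and extend part (i) to other orbifolds with torus actions.

\section{Orbifold preliminaries}\label{sec:prelim}

For tensor fields, integration and group actions on orbifolds we follow \cite[Section 2]{weilandt}. All orbifolds are effective, compact and connected. All our modifications of a metric take place in a compact subset of the regular part, where they are ordinary manifold constructions.

\subsection{Basics}

Let a torus $T$ with Lie algebra $\ft$ act smoothly and effectively on an orbifold $\O$. The set $\widehat\O$ of regular points with trivial stabilizer is open and dense, and it is a principal $T$-bundle over a manifold (\cite[Section 3]{weilandt}). We denote an element of $\ft\otimes\C$ and its fundamental vector field by the same letter. A \emph{weight} of $T$ is a form $\mu\in\ft^*$ which takes values in $2\pi\Z$ on the kernel of the exponential map. We set
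\[
C^\infty_\mu:=\{f\in C^\infty(\O,\C);\ Zf=i\mu(Z)f\text{ for all }Z\in\ft\},\qquad
C^\infty_T:=\bigoplus_\mu C^\infty_\mu ,
\]
where the direct sum is algebraic. For a metric $g$ we write $g^*$ for the dual metric, extended complex bilinearly, and $|\alpha|^2_g:=g^*(\alpha,\bar\alpha)$ for a complex $1$-form $\alpha$. For a vector field $X$ we abbreviate $X\otimes X$ to $X^2$.

The following construction is taken from \cite[1.5]{schueth-spheres} and \cite[3.2]{weilandt}. A $\ft$-valued $1$-form $\lambda$ is \emph{admissible} if it is $T$-invariant and vanishes on the fundamental vector fields. Given such a form and a $T$-invariant metric $g$, put
\[
g_\lambda(X,Y):=g(X+\lambda(X),Y+\lambda(Y)).
\]
The map $X\mapsto X+\lambda(X)$ is unipotent with inverse $X\mapsto X-\lambda(X)$. Hence $g_\lambda$ is a $T$-invariant metric with $\dvol_{g_\lambda}=\dvol_g$, and
\begin{equation}\label{eq:glambda}
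|df|^2_{g_\lambda}=|df-if\,\mu\circ\lambda|^2_g\qquad\text{for }f\in C^\infty_\mu .
\end{equation}
The metrics $g$ and $g_\lambda$ agree on the orbits and induce the same metric on $\widehat\O/T$. If $\omega$ is the connection form on $\widehat\O$ whose kernel is $g$-orthogonal to the orbits, then the corresponding form for $g_\lambda$ is $\omega+\lambda$.

\subsection{The Laplace spectrum}

Let $E_g(f):=\int_\O|df|_g^2\dvol_g$, and let $H^1(\O,g)$ be the completion of $C^\infty(\O,\C)$ with respect to the norm $(\|f\|_{L^2}^2+E_g(f))^{1/2}$. Counted with multiplicity and starting from $l=1$, the $l$-th eigenvalue of the Laplacian equals
\begin{equation}\label{eq:minmax}
\inf_{L}\ \sup_{f\in L\setminus\{0\}}\frac{E_g(f)}{\|f\|^2_{L^2}},
\end{equation}
where $L$ ranges over the $l$-dimensional subspaces of $H^1(\O,g)$; see \cite{chiang} and \cite[Section 2.2]{weilandt}.

\begin{lemma}\label{lem:criterion}
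Let $g,g'$ be metrics on $\O$ with the same Riemannian density. They need not be $T$-invariant. Suppose that a linear bijection $U\colon C^\infty_T\to C^\infty_T$ preserves the $L^2$-norm and satisfies $E_{g'}(Uf)=E_g(f)$ for all $f\in C^\infty_T$. Then $g$ and $g'$ are isospectral.
\end{lemma}

\begin{proof}
The Fej\'er means of a smooth function with respect to the $T$-action lie in $C^\infty_T$ and converge to that function in $C^1$. So $C^\infty_T$ is dense in both Sobolev spaces. Therefore $U$ extends to an isometry of $H^1(\O,g)$ onto $H^1(\O,g')$ which preserves $L^2$-norms, and \eqref{eq:minmax} gives the claim.
\end{proof}

\section{The torus method and a noninvariant version}\label{sec:method}

\subsection{Isospectral metrics}

The first criterion is the torus method of Gordon and Schueth (\cite{gordon01}, \cite[Theorem 1.4]{schueth-spheres}), which was carried over to orbifolds in \cite[Theorem 3.1]{weilandt}. We state it in terms of weight spaces.

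\begin{proposition}\label{prop:torus}
Let $g,g'$ be $T$-invariant metrics on $\O$ with the same Riemannian density. Suppose that for every weight $\mu$ there is a diffeomorphism $F$ of $\O$ which commutes with $T$, preserves this density, and satisfies
\[
|d(f\circ F)|^2_{g'}=|df|^2_g\circ F\qquad\text{for all }f\in C^\infty_\mu .
\]
Then $g$ and $g'$ are isospectral.
\end{proposition}

\begin{proof}
Define $U$ on each $C^\infty_\mu$ as the pull-back by the corresponding map $F$. By invariance, different weight spaces are orthogonal with respect to the $L^2$-product and to both Dirichlet forms. Thus Lemma \ref{lem:criterion} applies.
\end{proof}

For the second criterion let $T=(\R/2\pi\Z)^m$ with $m\ge2$, and denote the standard basis of $\ft$ by $\partial_1,\dots,\partial_m$. The weights are the vectors $\mu=(\mu_1,\dots,\mu_m)\in\Z^m$. Let $\nu_1,\dots,\nu_m$ be the standard basis of $\Z^m$.

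\begin{theorem}\label{thm:flip}
Let $P$ be a real $T$-invariant symmetric $(2,0)$-tensor field on $\O$, and let $\chi_j\in C^\infty_{\nu_j}$ for $1\le j<m$. Suppose that for every $\eta\in\{\pm1\}^{m-1}$ the tensor field
\begin{equation}\label{eq:heta}
h_\eta^*:=P+\sum_{j=1}^{m-1}\re\bigl(\chi_j\,(\partial_j+i\eta_j\partial_m)^2\bigr)
\end{equation}
is dual to a Riemannian metric $h_\eta$, and that all $h_\eta$ have the same $T$-invariant Riemannian density $dv$. Then the metrics $h_\eta$ are isospectral.
\end{theorem}

\begin{proof}
Let $f=\sum_\mu f_\mu\in C^\infty_T$ and $Z=\partial_j+i\eta_j\partial_m$. The $j$-th summand of \eqref{eq:heta} contributes $\re\int\chi_j\,(Zf)(Z\bar f)\,dv$ to $E_{h_\eta}(f)$. We have $Zf_\mu=i\mu(Z)f_\mu$ and $Z\overline{f_{\mu'}}=-i\mu'(Z)\overline{f_{\mu'}}$. Moreover, the integral of $\chi_jf_\mu\overline{f_{\mu'}}$ vanishes unless $\mu'=\mu+\nu_j$. Setting
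\[
p_{\pm1}(a,b):=(a\pm ib)(a+1\pm ib)\qquad\text{for }a,b\in\Z,
\]
we obtain
\begin{equation}\label{eq:energy}
E_{h_\eta}(f)=\sum_\mu\int P(df_\mu,d\overline{f_\mu})\,dv
+\re\sum_{j=1}^{m-1}\sum_\mu p_{\eta_j}(\mu_j,\mu_m)\int\chi_jf_\mu\overline{f_{\mu+\nu_j}}\,dv .
\end{equation}

It suffices to compare two vectors $\eta,\eta'$ which differ in exactly one entry, say $\eta_j=1$ and $\eta'_j=-1$. Note that $p_{-1}=\overline{p_1}$. Define $\psi\colon\Z^2\to S^1$ as follows. For $b=0$, where $p_1$ is real, put $\psi(a,0):=1$. For $b\ne0$, where $p_1$ has no zeros, define $\psi(a,b)$ for all $a\in\Z$ by
\[
\psi(0,b)=1,\qquad \psi(a+1,b)=\psi(a,b)\,\frac{p_{-1}(a,b)}{p_1(a,b)} .
\]
In both cases
\begin{equation}\label{eq:phase}
p_{-1}(a,b)\,\psi(a,b)\,\overline{\psi(a+1,b)}=p_1(a,b).
\end{equation}
Set $Uf:=\sum_\mu\psi(\mu_j,\mu_m)f_\mu$. This is a bijection of $C^\infty_T$ which preserves the $L^2$-norm and the first sum in \eqref{eq:energy}. For $j'\ne j$, $j'<m$, the factors multiplying $f_\mu$ and $f_{\mu+\nu_{j'}}$ are equal, so $U$ also preserves the terms with index $j'$. By \eqref{eq:phase}, the terms with index $j$ in $E_{h_{\eta'}}(Uf)$ equal those in $E_{h_\eta}(f)$. Now apply Lemma \ref{lem:criterion}.
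\end{proof}

\subsection{Nonisometry}

We shall distinguish metrics by the isometry invariants
\[
I(g):=\int_\O\scal_g^2\,\dvol_g,\qquad J(g):=\int_\O|d\scal_g|_g^2\,\dvol_g .
\]

\begin{notations}\label{not:submersion}
Consider a principal $T$-bundle with connection form $\omega$ and curvature $\Omega=d\omega$. Let $g$ be a metric on the total space for which the projection is a Riemannian submersion with horizontal distribution $\ker\omega$. Fix a basis $(Z_a)$ of $\ft$ and let $H=(g(Z_a,Z_b))$ be its Gram matrix. We do not assume that $H$ is constant along the fibres.
\begin{enumerate}
\item For $\ft$-valued $2$-forms $\alpha=\sum\alpha^aZ_a$ and $\alpha'=\sum\alpha'^aZ_a$ pulled back from the base, put $\langle\alpha,\alpha'\rangle:=\sum_{a,b}H_{ab}\langle\alpha^a,\alpha'^b\rangle$. On real $2$-forms we use the inner product for which the wedge product of two orthonormal covectors has length one.
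\item Let $X_l$ be the horizontal lifts of a local orthonormal frame of the base. The mean curvature vector of the fibres is $N=-\frac12\sum_l(X_l\log\det H)X_l$. In this notation the scalar curvature formula for Riemannian submersions (\cite{oneill}, \cite[9.37]{besse}) reads
\begin{equation}\label{eq:scal}
\begin{split}
\scal_g={}&\scal_{\rm base}+\scal_{\rm fibre}-\tfrac12|\Omega|^2-\tfrac14\sum_l\tr\bigl((H^{-1}X_lH)^2\bigr)\\
&-|N|^2+2\sum_lg(\nabla_{X_l}N,X_l).
\end{split}
\end{equation}
\end{enumerate}
\end{notations}

\begin{lemma}\label{lem:quartic}
Let $g$ be a $T$-invariant metric on $\O$, and let $\lambda$ range over a finite-dimensional space of admissible forms with compact support in $\widehat\O$. Then $I(g_\lambda)$ is a polynomial in $\lambda$ of degree at most four. Its homogeneous part of degree four is $\frac14\int|d\lambda|^4\dvol_g$.
\end{lemma}

\begin{proof}
For an invariant metric the fibres are flat, and all terms in \eqref{eq:scal} other than $\frac12|\Omega|^2$ are determined by the base metric and the function $H$ on the base. These data are the same for $g$ and $g_\lambda$. Hence
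\[
\scal_{g_\lambda}=\scal_g-\langle\Omega,d\lambda\rangle-\tfrac12|d\lambda|^2 .
\]
Since $\dvol_{g_\lambda}=\dvol_g$, the claim follows.
\end{proof}

Next we give a local model for Theorem \ref{thm:flip}. Let $d,m\ge2$ and $1\le j<m$. On $(0,1)^d\times(\R/2\pi\Z)^m$, with coordinates $y_1,\dots,y_d,\theta_1,\dots,\theta_m$ and $\partial_a=\partial/\partial\theta_a$, put
\[
X_2:=\frac{\partial}{\partial y_2}-y_1\partial_j-y_1y_2\partial_m,\qquad X_l:=\frac{\partial}{\partial y_l}\quad(l\ne2).
\]
Let $\gamma_j$ be the invariant metric for which $X_1,\dots,X_d,\partial_1,\dots,\partial_m$ are orthonormal. For a real function $r\in C_c^\infty((0,1)^d)$ and $\eta\in\{\pm1\}$ define
\begin{equation}\label{eq:model}
\gamma_{j,\eta}^*:=\gamma_j^*+(\cosh r-1)(\partial_j^2+\partial_m^2)+\sinh r\,\re\bigl(e^{i\theta_j}(\partial_j+i\eta\partial_m)^2\bigr).
\end{equation}

\begin{lemma}\label{lem:model}
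Formula \eqref{eq:model} defines Riemannian metrics $\gamma_{j,\eta}$ with density $dy\,d\theta$. The mean value of $|d\scal_{\gamma_{j,\eta}}|^2_{\gamma_{j,\eta}}$ over the torus $\{y\}\times(\R/2\pi\Z)^m$ is
\[
M(y)-\tfrac\eta2\,y_1(3+y_2^2)\sinh^2r(y),
\]
where $M$ does not depend on $\eta$.
\end{lemma}

\begin{proof}
Write $\theta:=\theta_j$ and
\[
R:=\begin{pmatrix}\cos\theta&-\eta\sin\theta\\-\eta\sin\theta&-\cos\theta\end{pmatrix}.
\]
Then $R^2=\Id$ and $\tr R=0$. In the directions $\partial_j,\partial_m$ the dual metric has the matrix $\cosh r\Id+\sinh r\,R=e^{rR}$, and the other directions are unchanged. This matrix is positive definite with determinant one, which proves the first claim. The corresponding block of the Gram matrix is $H=\cosh r\Id-\sinh r\,R$.

We evaluate \eqref{eq:scal} for the projection to the Euclidean cube. The base is flat, and $N=0$ because $\det H=1$. Up to a flat factor, each fibre has a metric of the form
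\[
H_{mm}\bigl(d\theta_m+c(\theta)\,d\theta\bigr)^2+H_{mm}^{-1}\,d\theta^2,\qquad H_{mm}=\cosh r+\sinh r\cos\theta .
\]
Its scalar curvature is $-\partial_\theta^2H_{mm}=\sinh r\cos\theta$. The only nonzero bracket of the fields $X_l$ is $[X_1,X_2]=-\partial_j-y_2\partial_m$, so
\[
|\Omega|^2=(1+y_2^2)\cosh r-\sinh r\,\re\bigl(e^{i\theta}(1+i\eta y_2)^2\bigr).
\]
Finally, $R':=\partial_\theta R$ anticommutes with $R$ and satisfies $R'^2=\Id$. From
\[
H^{-1}X_lH=-(X_lr)R-\sinh r\,(X_l\theta)\,e^{rR}R'
\]
we therefore get $(H^{-1}X_lH)^2=\bigl((X_lr)^2+\sinh^2r\,(X_l\theta)^2\bigr)\Id$. Altogether,
\[
\scal_{\gamma_{j,\eta}}=A(y)+\re\bigl(e^{i\theta}Q(y)\bigr),
\]
where
\begin{align*}
A&=-\tfrac12\bigl((1+y_2^2)\cosh r+|dr|^2+y_1^2\sinh^2r\bigr),\\
Q&=\bigl(1+\tfrac12(1+i\eta y_2)^2\bigr)\sinh r=\bigl(\tfrac12(3-y_2^2)+i\eta y_2\bigr)\sinh r .
\end{align*}
The squared norm of $d\scal$ is
\[
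\sum_l(X_l\scal)^2+(\cosh r+\sinh r\cos\theta)(\partial_\theta\scal)^2 .
\]
Since $X_2(e^{i\theta}Q)=e^{i\theta}(\partial Q/\partial y_2-iy_1Q)$, its mean value over $\theta$ is
\[
|dA|^2+\tfrac12|dQ|^2+\tfrac12(y_1^2+\cosh r)|Q|^2-y_1\im\Bigl(\bar Q\,\frac{\partial Q}{\partial y_2}\Bigr).
\]
Changing the sign of $\eta$ fixes $A$ and conjugates $Q$, so only the last term depends on $\eta$. It is given by $\im(\bar Q\,\partial Q/\partial y_2)=\frac\eta2(3+y_2^2)\sinh^2r$.
\end{proof}

\section{Isospectral weighted projective spaces}\label{sec:examples}

\subsection{The spaces and their symmetries}\label{subsec:wps}

Let $\O=\O(w)$ be the quotient of $S^{2n+1}$ by \eqref{eq:action}. The isotropy group at $[z]$ is cyclic of order $\gcd\{w_j;\ z_j\ne0\}$, so $\O$ is singular unless all weights are one. Its orbifold fundamental group is trivial (\cite[Proposition 1.54]{alr}), so it is bad whenever it is singular. The \emph{standard metric} $g_0$ is the one for which the projection from the round sphere is a Riemannian submersion. By O'Neill's formula \cite{oneill} it has sectional curvature at least one.

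\begin{notations}\label{not:symmetries}
Let $k=1$, or let $k=2$ and assume $w_0=w_1$. Write $z=(x,z_k,\dots,z_n)$ with $x\in\C^k$.
\begin{enumerate}
\item The group $K:=U(k)$ acts on $x$, and the torus $(S^1)^{n+1-k}$ acts on $(z_k,\dots,z_n)$. These actions commute with each other and with \eqref{eq:action}, so they induce commuting isometric actions on $(\O,g_0)$. Let $T_k$ be the image of $(S^1)^{n+1-k}$ in the isometry group.
\item The open set
\[
V_k:=\{[z];\ x\ne0\text{ and }z_j\ne0\text{ for all }j\ge k\}
\]
consists of regular points. Suppose that $\tau\in(S^1)^{n+1-k}$ fixes a point of $V_k$. Then there is $\sigma\in S^1$ with $\sigma^{w_0}=1$ and $\tau_j=\sigma^{w_j}$ for all $j\ge k$. There are only finitely many such $\tau$, and they act trivially on $\O$. Hence $T_k$ has dimension $n+1-k$ and acts freely on $V_k$.
\item The map $\varrho:=(|z_k|,\dots,|z_n|)$ is invariant under $K$ and $T_k$. It is a proper submersion from $V_k$ onto $D_k:=\{y\in\R_{>0}^{n+1-k};\ |y|<1\}$. We identify compactly supported functions and forms on $D_k$ with their pull-backs by $\varrho$, extended by zero to $\O$.
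\item\label{it:beta} If $n\ge k+2$, then $\dim D_k\ge3$. In this case we fix compactly supported real $1$-forms $\beta_1,\beta_2$ on $D_k$ such that $d\beta_1$ and $d\beta_2$ are linearly independent at some point. Put
\[
G:=\bigl(\langle d\beta_a,d\beta_b\rangle_{g_0}\bigr)_{a,b=1,2}.
\]
The matrix function $G$ is $K$-invariant. Its determinant is nonnegative and does not vanish identically.
\end{enumerate}
\end{notations}

\subsection{Isospectral metrics}

\subsubsection{Finite families for arbitrary weights}\label{subsub:finite}

Let $n\ge2$ and identify $T_1$ with $(\R/2\pi\Z)^n$. The set $V_1$ is a principal $T_1$-bundle over an $n$-dimensional manifold. We can therefore choose pairwise disjoint invariant open subsets $W_1,\dots,W_{n-1}$ of $V_1$, each equivariantly identified with $(0,1)^n\times T_1$. For each $j$ choose a real function $r_j\in C^\infty_c((0,1)^n)$ with
\begin{equation}\label{eq:rj}
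\frac{(2\pi)^n}{2}\int_{(0,1)^n}y_1(3+y_2^2)\sinh^2r_j\,dy=2^j .
\end{equation}
A suitable multiple of any nonzero bump function will do. Let $C_j:=\supp r_j\times T_1\subset W_j$.

On $W_j$ we have the model metrics $\gamma_j$ and $\gamma_{j,\pm1}$ of Lemma \ref{lem:model}, with $d=m=n$ and $r=r_j$. Using an invariant partition of unity, choose a $T_1$-invariant metric $\bar g$ on $\O$ which agrees with $\gamma_j$ on a neighbourhood of $C_j$ for every $j$. For $\eta\in\{\pm1\}^{n-1}$ let $h_\eta$ be equal to $\gamma_{j,\eta_j}$ on that neighbourhood of $C_j$, and equal to $\bar g$ outside $C_1\cup\dots\cup C_{n-1}$. This is a smooth metric on $\O$.

\begin{proposition}\label{prop:iso-finite}
The $2^{n-1}$ metrics $h_\eta$ are isospectral.
\end{proposition}

\begin{proof}
By \eqref{eq:model}, $h_\eta^*$ has the form \eqref{eq:heta} with
\[
P=\bar g^*+\sum_j(\cosh r_j-1)(\partial_j^2+\partial_n^2),\qquad \chi_j=e^{i\theta_j}\sinh r_j ,
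\]
where the functions involving $r_j$ are extended by zero outside $W_j$. By Lemma \ref{lem:model}, $\dvol_{h_\eta}=\dvol_{\bar g}$ for all $\eta$. So Theorem \ref{thm:flip} applies.
\end{proof}

\subsubsection{Pairs and families near the standard metric}\label{subsub:near}

We treat the following two cases together:
\begin{itemize}
\item[(a)] $k=1$ and $n\ge3$;
\item[(b)] $k=2$, $n\ge4$, $w_0=w_1$ and $\gcd(w_2,\dots,w_n)=1$.
\end{itemize}
In case (b) choose integers $l_2,\dots,l_n$ with $w_0+\sum_{j\ge2}l_jw_j=0$. Define a map $u$ from $V_k$ to the unit sphere of $\C^k$ by
\[
u:=\Bigl(\frac{z_0}{|z_0|}\Bigr)^{w_1}\Bigl(\frac{z_1}{|z_1|}\Bigr)^{-w_0}\quad\text{in case (a)},\qquad
u:=\frac{x}{|x|}\prod_{j\ge2}\Bigl(\frac{z_j}{|z_j|}\Bigr)^{l_j}\quad\text{in case (b)}.
\]
Both expressions are invariant under \eqref{eq:action}.

\begin{lemma}\label{lem:u}\leavevmode
\begin{enumerate}
\item There is a surjective homomorphism $\pi\colon K\to U(k)$ such that $u\circ F=\pi(F)u$ for all $F\in K$.
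\item The map $u$ is invariant under a two-dimensional subtorus $T'\subset T_k$.
\item The differentials of the components of $u$ are $g_0$-orthogonal to the differentials of the components of $\varrho$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), take $\pi(F)=F^{w_1}$ in case (a) and $\pi(F)=F$ in case (b). For (ii), note that $T_k$ multiplies $u$ by a character, whose kernel has dimension at least $n-k\ge2$.

Since the projection is a Riemannian submersion, we may check (iii) on the sphere. There the gradient of $|z_j|$, $j\ge k$, is at each point a real linear combination of the radial vector of $\C^k$ and the radial vectors of the coordinates $z_k,\dots,z_n$. The formula for $u$ does not change when $x$ or one of these coordinates is multiplied by a positive number. So $du$ vanishes on this gradient.
\end{proof}

Let $Z_1,Z_2$ be a basis of the Lie algebra $\ft'$ of $T'$. Write $(v,v')=\sum_lv_l\overline{v_l'}$ for the Hermitian product on $\C^k$. In case (b) set
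\[
q_1:=(1,0),\qquad q_2:=(i\sin s,\cos s)\qquad\text{for }s\in[-\tfrac\pi2,\tfrac\pi2].
\]
In case (a) we allow only $s=\pm\frac\pi2$ and set $q_1:=1$, $q_2:=i\sin s$. In both cases
\begin{equation}\label{eq:q}
|q_1|=|q_2|=1,\qquad(q_1,q_2)=-i\sin s .
\end{equation}
With $\beta:=\beta_1+i\beta_2$ define
\begin{equation}\label{eq:forms}
\kappa:=\beta_1Z_1+\beta_2Z_2,\qquad \lambda_s:=\sum_{a=1}^2\re\bigl((u,q_a)\,\beta\bigr)Z_a .
\end{equation}
These forms are admissible for $T'$ and have compact support in $V_k$. For real parameters $t,\eps$ put
\[
g(s):=(g_0)_{t\kappa+\eps\lambda_s}.
\]

\begin{proposition}\label{prop:iso-near}
For fixed $t$ and $\eps$ the metrics $g(s)$ are isospectral.
\end{proposition}

\begin{proof}
Let $\mu\in\ft'^*$ and $q(s):=\mu(Z_1)q_1+\mu(Z_2)q_2$, so that $\mu\circ\lambda_s=\re((u,q(s))\beta)$. By \eqref{eq:q}, $|q(s)|^2=\mu(Z_1)^2+\mu(Z_2)^2$ does not depend on $s$. Given $s$ and $s'$, Lemma \ref{lem:u}(i) therefore provides $F\in K$ with $\pi(F)q(s')=q(s)$. Then
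\begin{equation}\label{eq:Fmu}
F^*(\mu\circ\lambda_s)=\mu\circ\lambda_{s'}.
\end{equation}
The map $F$ is a $g_0$-isometry which commutes with $T'$ and preserves $\kappa$. By \eqref{eq:glambda}, it satisfies the hypothesis of Proposition \ref{prop:torus} for $g=g(s)$ and $g'=g(s')$.
\end{proof}

\subsubsection{Families without a divisibility condition}\label{subsub:quaternion}

Now let $k=2$, $n\ge5$ and $w_0=w_1$. If the other weights have a common factor, the map $u$ is not available. We use instead the map to $\CP^1$ defined by $x$, and we vary the metric along the orbits of a torus. The construction uses quaternion multiplication; for earlier uses of Clifford modules in isospectral constructions see \cite{szabo}.

Since $\dim T_2=n-1\ge4$, there is a four-dimensional subtorus $T'\subset T_2$. Choose a basis $Z_1,\dots,Z_4$ of its Lie algebra $\ft'$ and identify it with the basis $1,\qi,\qj,\qk$ of $\HH$. We also identify $\ft'^*$ with $\HH$ by means of the Euclidean inner product. Let
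\[
\xi\colon V_2\to\CP^1\cong S^2\subset\im\HH,\qquad[z]\mapsto\C x .
\]
The map $\xi$ is $T'$-invariant, and $K$ acts on it through the standard surjection $U(2)\to SO(3)$.

For $s\in\R$ put $e_s:=\qi\cos s+\qj\sin s$, and define $B_s\colon\HH\to\HH$ at each point of $V_2$ by
\[
B_sv:=-\xi\,v\,e_s .
\]
Left multiplication by $\xi$ and right multiplication by $e_s$ are commuting skew-symmetric maps with square $-\Id$. So $B_s$ is symmetric and $B_s^2=\Id$. Moreover,
\begin{equation}\label{eq:B}
\langle B_sv,v'\rangle=\langle\xi,v\,e_s\,\overline{v'}\rangle .
\end{equation}
Summing over $v=v'\in\{1,\qi,\qj,\qk\}$ gives $\tr B_s=0$.

Choose a real function $r\in C^\infty_c(D_2)$ which is nonzero at a point where $d\beta_1$ and $d\beta_2$ are linearly independent. Choose $\phi\in C^\infty_c(D_2)$ with $0\le\phi\le1$ and $\phi=1$ on the supports of $r$, $\beta_1$ and $\beta_2$. Let $\Gamma$ be the Gram matrix of $Z_1,\dots,Z_4$ with respect to $g_0$, and set
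\[
H_s:=(1-\phi)\Gamma+\phi\,(\cosh r\Id+\sinh r\,B_s).
\]
Where $\phi=1$, this matrix is positive definite with determinant one, and by \eqref{eq:B} its inverse satisfies
\begin{equation}\label{eq:Hinv}
H_s^{-1}(\mu,\mu)=|\mu|^2\cosh r-\langle\xi,\mu\,e_s\bar\mu\rangle\sinh r .
\end{equation}
At all other points $r=0$, so $H_s$ is positive definite, $K$-invariant and independent of $s$ there.

Let $\hat g_s$ be the $T'$-invariant metric which has, on $V_2$, the same horizontal distribution and the same quotient metric as $g_0$, and which has Gram matrix $H_s$. It equals $g_0$ outside $\supp\phi$, so it is a smooth metric on $\O$. Its density $dv$ is $K$-invariant and independent of $s$. With $\kappa=\beta_1Z_1+\beta_2Z_2$ as before and $t\in\R$, put
\[
\tilde g(s):=(\hat g_s)_{t\kappa}.
\]

\begin{proposition}\label{prop:iso-quaternion}
For fixed $t$ the metrics $\tilde g(s)$ are isospectral.
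\end{proposition}

\begin{proof}
Let $\mu$ be a weight of $T'$ and $f\in C^\infty_\mu$. The form $df-itf\,\mu\circ\kappa$ takes the value $i\mu(Z)f$ on $Z\in\ft'$. So \eqref{eq:glambda} gives
\[
|df|^2_{\tilde g(s)}=|df-itf\,\mu\circ\kappa|^2_{g_0}+(H_s^{-1}-\Gamma^{-1})(\mu,\mu)\,|f|^2 ,
\]
where the last term is zero outside $\supp\phi$. The imaginary quaternion $\mu e_s\bar\mu$ has length $|\mu|^2$ for every $s$. Given $s$ and $s'$, there is therefore $F\in K$ with
\[
\langle\xi\circ F,\mu e_s\bar\mu\rangle=\langle\xi,\mu e_{s'}\bar\mu\rangle .
\]
By \eqref{eq:Hinv}, $H_s^{-1}(\mu,\mu)\circ F=H_{s'}^{-1}(\mu,\mu)$. Since $F$ commutes with $T'$ and preserves $g_0$, $\kappa$, $\Gamma$ and $dv$, Proposition \ref{prop:torus} applies.
\end{proof}

\subsection{Nonisometry}

We take the three constructions in turn.

\begin{proposition}\label{prop:non-finite}
The metrics $h_\eta$ of Section \ref{subsub:finite} are pairwise nonisometric.
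\end{proposition}

\begin{proof}
Outside $C_1\cup\dots\cup C_{n-1}$ the metric $h_\eta$ does not depend on $\eta$. Lemma \ref{lem:model} and \eqref{eq:rj} therefore give
\[
J(h_\eta)=\mathrm{const}-\sum_{j=1}^{n-1}\eta_j2^j .
\]
These $2^{n-1}$ numbers are distinct.
\end{proof}

\begin{proposition}\label{prop:non-near}
In both cases of Section \ref{subsub:near} there are parameters $(t,\eps)$ arbitrarily close to $(0,0)$ for which $I(g(\frac\pi2))\ne I(g(-\frac\pi2))$.
\end{proposition}

\begin{proof}
All integrals are taken with respect to $\dvol_{g_0}$. Let $H$ be the Gram matrix of $Z_1,Z_2$ for $g_0$. It is $K$-invariant, and positive definite on $V_k$. By Lemma \ref{lem:quartic}, $I(g(s))$ is a polynomial in $(t,\eps)$ in which $t^2\eps^2$ has the coefficient
\begin{equation}\label{eq:coefficient}
\tfrac12\int|d\kappa|^2|d\lambda_s|^2+\int\langle d\kappa,d\lambda_s\rangle^2 .
\end{equation}

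\emph{First step: the first integral does not depend on $s$.} Let $f$ be a $K$-invariant function. By \eqref{eq:Fmu}, the integral $\int f\,|d(\mu\circ\lambda_s)|^2$ is independent of $s$ for every $\mu\in\ft'^*$. By polarization in $\mu$, so is $\int f\,\langle d\lambda_s^a,d\lambda_s^b\rangle$ for all $a,b$. Now take $f=|d\kappa|^2H_{ab}$ and sum over $a$ and $b$.

\emph{Second step: the second integral.} We have
\[
d\lambda_s^a=\re\bigl((du,q_a)\wedge\beta+(u,q_a)\,d\beta\bigr).
\]
By Lemma \ref{lem:u}(iii), the first summand is orthogonal to $d\beta_1$ and $d\beta_2$. With the $K$-invariant functions $c_a:=(HG)_{a1}+i(HG)_{a2}$ it follows that
\[
\langle d\kappa,d\lambda_s\rangle=\re\sum_{a=1}^2c_a\,(u,q_a)=\re\,(u,\bar c_1q_1+\bar c_2q_2).
\]
For $q\in\C^k$, the mean value of $(\re(u,q))^2$ over the unit sphere is $|q|^2/(2k)$. By Lemma \ref{lem:u}(i) and \eqref{eq:q}, the mean value of $\langle d\kappa,d\lambda_s\rangle^2$ over a $K$-orbit is thus
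\[
\frac1{2k}\bigl(|c_1|^2+|c_2|^2+2\sin s\,\im(\bar c_1c_2)\bigr).
\]
Here $\im(\bar c_1c_2)=\det(HG)$.

Consequently, \eqref{eq:coefficient} equals
\[
\mathrm{const}+\frac{\sin s}{k}\int\det H\det G .
\]
The last integral is positive by \ref{not:symmetries}\eqref{it:beta}. So $I(g(\frac\pi2))-I(g(-\frac\pi2))$ is a nonzero polynomial in $(t,\eps)$, and it cannot vanish on a neighbourhood of the origin.
\end{proof}

\begin{proposition}\label{prop:non-quaternion}
In Section \ref{subsub:quaternion} one can choose $t$ such that $I(\tilde g(0))\ne I(\tilde g(\frac\pi2))$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:quartic}, $I(\tilde g(s))$ is a polynomial in $t$ in which $t^4$ has the coefficient $\frac14\int|d\kappa|^4\,dv$. Here the norm is formed with $H_s$ and with the quotient metric of $g_0$. On the support of $\kappa$ we have $\phi=1$, so \eqref{eq:B} gives
\[
|d\kappa|^2=\sum_{a,b=1}^2G_{ab}(H_s)_{ab}=\cosh r\,\tr G+\sinh r\,\langle\xi,v_s\rangle,\qquad
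v_s:=\sum_{a,b=1}^2G_{ab}\,Z_a\,e_s\overline{Z_b}.
\]
Inserting $Z_1=1$ and $Z_2=\qi$, we find
\[
v_s=\cos s\,(\tr G)\,\qi+\sin s\,\bigl((G_{11}-G_{22})\qj+2G_{12}\qk\bigr),
\]
and hence $|v_s|^2=(\tr G)^2-4\sin^2s\,\det G$. Over a $K$-orbit, $\langle\xi,v_s\rangle$ has mean value zero and its square has mean value $\frac13|v_s|^2$. The coefficient of $t^4$ is therefore
\[
\mathrm{const}-\frac{\sin^2s}{3}\int\sinh^2r\,\det G\,dv .
\]
The integral is positive by the choice of $r$. So $I(\tilde g(0))-I(\tilde g(\frac\pi2))$ is a nonzero polynomial in $t$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $w=(w_0,\dots,w_n)$ be positive integers with greatest common divisor one.
\begin{enumerate}
\item If $n\ge2$, then $\O(w)$ carries $2^{n-1}$ isospectral, pairwise nonisometric metrics.
\item If $n\ge3$, then every $C^\infty$-neighbourhood of $g_0$ contains two isospectral, nonisometric metrics.
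\item If $n\ge4$, two of the weights are equal, and the other $n-1$ weights have greatest common divisor one, then every $C^\infty$-neighbourhood of $g_0$ contains a continuous family of isospectral, pairwise nonisometric metrics.
\item If $n\ge5$ and two of the weights are equal, then $\O(w)$ carries a continuous family of isospectral, pairwise nonisometric metrics.
\end{enumerate}
The metrics in {\rm(ii)} and {\rm(iii)} can be chosen to have positive sectional curvature.
\end{theorem}

\begin{proof}
Part (i) follows from Propositions \ref{prop:iso-finite} and \ref{prop:non-finite}.

As $(t,\eps)\to(0,0)$, the metrics $g(s)$ converge to $g_0$ in the $C^\infty$-topology, uniformly in $s$. In particular, they have positive curvature for small $(t,\eps)$. Part (ii) now follows from case (a) of Propositions \ref{prop:iso-near} and \ref{prop:non-near}.

For (iii) and (iv) we may reorder the coordinates so that $w_0=w_1$. The metrics $g(s)$ of case (b) and the metrics $\tilde g(s)$ depend polynomially on $\cos s$ and $\sin s$, and so do their duals. Their densities do not depend on $s$. Hence $I(g(s))$ and $I(\tilde g(s))$ are trigonometric polynomials in $s$. With the parameters chosen as in Propositions \ref{prop:non-near} and \ref{prop:non-quaternion}, they are not constant. Each is thus strictly monotone on some open subinterval of $(-\frac\pi2,\frac\pi2)$. On such an interval the metrics are pairwise nonisometric, and they are isospectral by Propositions \ref{prop:iso-near} and \ref{prop:iso-quaternion}.
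\end{proof}

\subsection{Quotients and other orbifolds with torus actions}

The proof of Theorem \ref{thm:main}(i) uses only the torus action, so it gives a more general statement.

\begin{theorem}\label{thm:general}
Let a torus of dimension $m\ge2$ act smoothly and effectively on a compact connected orbifold $\O$ of dimension at least $m+2$. Then $\O$ carries $2^{m-1}$ isospectral, pairwise nonisometric metrics.
\end{theorem}

\begin{proof}
The set $\widehat\O$ is a principal torus bundle over a manifold of dimension $d=\dim\O-m\ge2$. Carry out the construction of Section \ref{subsub:finite} with $m-1$ disjoint invariant open sets of the form $(0,1)^d\times(\R/2\pi\Z)^m$ in $\widehat\O$. In \eqref{eq:rj}, integrate over $(0,1)^d$ and use the factor $(2\pi)^m/2$. Theorem \ref{thm:flip} and Lemma \ref{lem:model} then apply exactly as in the proofs of Propositions \ref{prop:iso-finite} and \ref{prop:non-finite}.
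\end{proof}

In particular, every compact toric orbifold of real dimension $2n\ge4$ carries $2^{n-1}$ such metrics. So does the quotient of $\O(w)$, $n\ge2$, by any finite subgroup of $T_1$. For Weilandt's weights, isospectral metrics on quotients by finite subgroups of a two-dimensional torus were given in \cite[Section 4.4]{weilandt}, following \cite{sutton}.

\end{document}
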